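\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\hOPT}{\widehat{\mathrm{OPT}}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\euler}{\mathrm{e}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}

\title{A Deterministic Truthful Approximation Scheme\\
for Large Capacity Unsplittable Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the unsplittable flow problem one routes a most valuable subset of
requests, each along a single path, in a network with $m$ capacitated edges.
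If the capacities exceed the demands by a factor $B=\Omega(\eps^{-2}\ln m)$,
randomized rounding gives a $(1+\eps)$-approximation. For the setting in which
demands and values are reported by selfish agents, Azar, Gamzu and Gutner gave
a deterministic truthful mechanism whose ratio approaches
$\frac{\euler}{\euler-1}$, and left open whether a monotone approximation
scheme exists.

We show that it does. We give a deterministic truthful
$(1+\eps)$-approximation for $B=\Omega(\eps^{-2}\ln m)$ that runs in time
polynomial in the input size and in $1/\eps$. The same holds for single-minded
multi-unit combinatorial auctions with known bundles. For these auctions we
prove that the bound on $B$ is optimal up to a constant factor for all
polynomial-time algorithms, truthful or not, unless $\mathrm{P}=\mathrm{NP}$.
When the bundles are private too, we obtain a deterministic truthful
$(1+\eps)$-approximation for $B=\Omega(\eps^{-3}\ln(m/\eps))$. This last
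mechanism is non-uniform: it uses polynomial advice that depends only on the
size of the instance and on $\eps$.
\end{abstract}

\section{Introduction}

\head{The problems.}
An instance of the \emph{unsplittable flow problem} has a directed or
undirected graph with a set $E$ of $m$ edges, a capacity $c_e$ for each edge,
and a set $\mathcal R$ of $n$ requests. Request $r$ has a source $s_r$, a
target $t_r$, a demand $d_r\in(0,1]$ and a value $v_r>0$. A solution selects
some of the requests and assigns one path to each, so that the total demand
crossing any edge $e$ is at most $c_e$. We wish to maximize the total value of
the selected requests. The instance is \emph{$B$-bounded} if all capacities
are at least $B$.

In a \emph{single-minded multi-unit combinatorial auction} there is a set $U$
of $m$ items, with $c_u$ copies of item $u$. Request $r$ has value $v_r$ for
receiving one copy of every item of a bundle $U_r\subseteq U$. The objective
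is again the total value, and the instance is $B$-bounded if $c_u\ge B$ for
all $u$.

\head{The setting.}
Each request belongs to an agent, who reports its private data, or
\emph{type}. A mechanism chooses a solution and charges payments. It is
\emph{truthful} if no agent can gain by a false report, whatever the others
report. As in \cite{AGG}, the type of a flow request is $(d_r,v_r)$, while the
network and the terminals are public. In an auction the type is $v_r$ if the
bidders are \emph{known}, and $(U_r,v_r)$ if they are \emph{unknown}. In all
these cases, truthfulness comes down to \emph{monotonicity}: a selected
request must remain selected if it offers more or asks for less.

\head{The motivation.}
For $B=\Omega(\eps^{-2}\ln m)$, both problems can be approximated within
$1+\eps$ by rounding a fractional solution, and the rounding can be made
deterministic \cite{RT,Rag}. The resulting algorithm need not be monotone,
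because a change in one report may alter every rounding decision. The monotone
algorithms known for this range are greedy instead. The best of them, due to
Azar, Gamzu and Gutner \cite{AGG}, has ratio
$(1+\eps)\frac{\euler}{\euler-1}$. The same authors proved that no
``reasonable iterative path minimizing'' algorithm does better, and left open
whether some other method yields a monotone PTAS. We answer this question.

\subsection{Our results}

\head{A monotone approximation scheme.}
We give a deterministic monotone $(1+\eps)$-approximation for the
$\Omega(\eps^{-2}\ln m)$-bounded unsplittable flow problem, with running time
polynomial in the input size and in $1/\eps$ (Theorem~\ref{th:main}). The
capacity requirement has the same order as that of \cite{AGG} and of
randomized rounding. The algorithm also applies to auctions with known bidders
(Theorem~\ref{th:muca}).

The idea is to make the choice of rounding irrelevant to monotonicity. We
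solve a regularized fractional program in which a request, given the others,
can be partly served only if its density $v_r/d_r$ lies in a window of
relative width $O(\eps)$. Before that, we move all reports to a geometric grid
that is coarser than the window. Then at most one grid density leads to a
fractional outcome. Below it the request gets nothing, and above it the
request is fully served. So \emph{every} deterministic rounding that preserves
these two outcomes is monotone.

\head{A matching inapproximability result.}
For some constant $c>0$ and every small fixed $\eps$, it is NP-hard to
approximate the $c\,\eps^{-2}\ln m$-bounded auction problem within $1+\eps$
(Theorem~\ref{th:hard}). Hence, for known bidders, the supply needed for a
$(1+\eps)$-approximation in polynomial time is $\Theta(\eps^{-2}\ln m)$,
whether or not deterministic truthfulness is required. We do not claim this
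lower bound for flows.

\head{Unknown bidders.}
The grid argument fails for private bundles, since a bundle and a proper
subset of it may have almost the same price. By a different method we obtain a
deterministic truthful $(1+\eps)$-approximation for unknown bidders when
$B=\Omega(\eps^{-3}\ln(m/\eps))$ (Theorem~\ref{th:unknown}). This falls short
of the first result in two ways: it needs a larger supply, and it needs an
advice string. We do not know whether either can be avoided unconditionally.
For uniform algorithms and unknown bidders, we improve the ratio of \cite{AGG}
only under a standard derandomization hypothesis.

\subsection{Related work}

Briest, Krysta and V\"ocking \cite{BKV} gave deterministic truthful mechanisms
for both problems with ratio approaching $\euler$, building on the exponential
edge prices of Garg and K\"onemann \cite{GK}. To our knowledge, the ratio
$\frac{\euler}{\euler-1}$ of \cite{AGG} has not been improved since. Krysta,
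Telelis and Ventre \cite{KTV} gave deterministic truthful approximation
schemes for auctions with a constant number of distinct items. Ratio $1+\eps$
with logarithmic supply was previously attained by randomized mechanisms: see
Archer et al.\ \cite{APTT} for known single-minded bidders, Lavi and Swamy
\cite{LS} for general valuations, and Kesselheim et al.\ \cite{KRTV} for
packing programs whose requests arrive in random order.

As for hardness, Chekuri and Khanna \cite{CK} and Bartal, Gonen and Nisan
\cite{BGN} proved lower bounds of the form $m^{\Omega(1/B)}$ for packing
problems and auctions with small supply. Guruswami and Talwar \cite{GT} proved
a bound of this form for directed flows, under a stronger complexity
assumption, for $B$ up to order $\log m/\log\log m$. These bounds do not
address the dependence on $\eps$.

We use several known tools. Exponential congestion costs are standard
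\cite{GK}, rounded bids appear in the monotone knapsack scheme of \cite{BKV},
and our rounding step is Raghavan's method of conditional expectations
\cite{Rag}. That one agent barely moves the prices of a large market is a
familiar theme, for instance in jointly private optimization \cite{HHRW}. The
gadget of Section~\ref{sec:hard} rests on the usual bound for the
Gale--Berlekamp switching game \cite{BS}. Section~\ref{sec:unknown} learns
prices from a sample \cite{DH} by multiplicative updates \cite{AD,GM}, takes
the best of several outcomes as in Mu'alem and Nisan \cite{MN}, and fixes the
random choices by Adleman's argument \cite{Adl}. Its new ingredient is the rule
that keeps this choice monotone when the prices depend on the reports.

\section{Preliminaries}

A type $(d',v')$ \emph{improves} on $(d,v)$ if $d'\le d$ and $v'\ge v$. For
unknown bidders, $(U',v')$ improves on $(U_r,v_r)$ if $U'\subseteq U_r$ and
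$v'\ge v_r$. For known bidders, an improvement is an increase of the value.

\begin{definition}
An algorithm is \emph{monotone} if a selected request remains selected
whenever its type improves and all other types stay the same.
\end{definition}

\begin{definition}
An algorithm is \emph{exact} if each selected request receives precisely its
reported demand or bundle, and the other requests receive nothing.
\end{definition}

\begin{theorem}[\cite{LOS,BKV}]\label{th:truthful}
A monotone and exact algorithm becomes a truthful mechanism when each selected
request is charged its critical value, that is, the infimum of the values with
which it would be selected, and the other requests are charged nothing.
\end{theorem}

We assume that $m\ge2$, that the input is rational, that bundles are nonempty,
and that every flow request has distinct terminals joined by a path. We write
$S_r$ for the set of simple paths from $s_r$ to $t_r$. All our upper bounds
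hold against the optimum $\OPT$ of the linear relaxation, in which a request
may be served partly and along several paths.

\section{Unsplittable Flow Problem}\label{sec:ufp}

\subsection{The algorithm}

Given $\eps\in(0,1]$, set
\[
\eta=\frac1{\lceil 50/\eps\rceil},\quad q=1+\eta,\quad Q=1+10\eta,\quad
\Lambda=2\lceil\log_2m\rceil+24,\quad b=\frac{\Lambda}{\eta^2},\quad
k=(1-\eta)b .
\]
The numbers $b$, $k$ and $\eta b$ are integers, $b=O(\eps^{-2}\ln m)$, and
\begin{equation}\label{eq:qpow}
q^{\eta b}\ge 2^{\Lambda}\ge 4m .
\end{equation}
We assume that the instance is $b$-bounded, and let $w_e=b/c_e\le1$.

Round $d_r$ up and $v_r$ down to integer powers of $Q$, obtaining
$\hat d_r\le1$ and $\hat v_r$. The \emph{density}
$\rho_r=\hat v_r/\hat d_r$ is also an integer power of $Q$. A fractional flow
$x$ sends $x_{r,p}\ge0$ units of request $r$ along each $p\in S_r$. Define
\[
z_r=\sum_{p\in S_r}x_{r,p},\qquad V(x)=\sum_r\rho_rz_r,\qquad
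L_e(x)=w_e\sum_r\sum_{p\in S_r:\,e\in p}x_{r,p}.
\]
We call $L_e(x)$ the \emph{load} of $e$. The capacity of $e$ is respected
exactly when its load is at most $b$.

The program in Figure~\ref{fig:P} replaces the capacity constraints by a
penalty. It uses piecewise linear versions of the logarithm and of the
exponential function:
\begin{itemize}
\item $g$ is the concave function on $(0,\infty)$ with $g(1)=0$ and slope
$q^{-j}$ on $[q^j,q^{j+1}]$ for all $j\in\mathbb Z$. We put $g(0)=-\infty$.
\item $\phi$ is the convex function on $\mathbb R$ with $\phi(0)=0$ and slope
$\frac4b\,q^{j-k}$ on $[j,j+1]$ for all $j\in\mathbb Z$.
\end{itemize}
Applying $g$ to the value lets us use one penalty for all instances. Otherwise
the penalty would have to be scaled by an estimate of the optimum, which the
agents could manipulate.

\begin{figure}[ht]
\centering
\fbox{$\displaystyle
\begin{array}{ll}
\textbf{max} & \displaystyle F(x)=g\big(V(x)\big)-\sum_{e\in E}\phi\big(L_e(x)\big)\\[3ex]
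\textbf{s.t.} & z_r\le \hat d_r\quad\forall r\in\mathcal R,\qquad x\ge0
\end{array}$}
\caption{The concave program (P).}\label{fig:P}
\end{figure}

Let $x$ be an optimal solution of (P), and let $V=V(x)$. Consider the
experiment in which each request $r$ independently takes path $p$ with
probability $x_{r,p}/\hat d_r$, and is rejected with the remaining
probability. Let $Y$ be the sum of $\hat v_r$ over the requests that take a
path, and let $\chi_{r,e}$ indicate that $r$ takes a path through $e$. The
rounding is guided by
\[
\Psi=\frac{(Y-V)^2}{\eta^2V^2}
+q^{-b}\sum_{e\in E}\prod_{r}\big(1+\eta\,w_e\hat d_r\,\chi_{r,e}\big).
\]

\begin{algorithm}[ht]
\caption{\textsf{Grid-UFP}$(\eps)$}
\begin{algorithmic}[1]
\State Compute the rounded types $(\hat d_r,\hat v_r)$
\State Find an optimal solution $x$ of (P), by a deterministic method that
sees only the rounded types
\ForAll{$r\in\mathcal R$, in a fixed order}
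\State Among the outcomes of $r$ that have positive probability, fix the first
one that minimizes
\Statex \hspace{\algorithmicindent}the expectation of $\Psi$ conditioned on
the outcomes fixed so far
\EndFor
\State Route the reported demand $d_r$ of every request that took a path along
that path
\end{algorithmic}
\end{algorithm}

Note that a request with $z_r=0$ is always rejected, and a request with
$z_r=\hat d_r$ is always selected.

\subsection{Analysis}

\begin{theorem}\label{th:main}
For every $\eps\in(0,1]$, algorithm \textsf{Grid-UFP}$(\eps)$ returns a
feasible solution of value at least $\OPT/(1+\eps)$ on $b$-bounded instances,
where $b=O(\eps^{-2}\ln m)$. It is monotone and exact with respect to demands
and values, and its running time is polynomial in the input size and in
$1/\eps$.
\end{theorem}

\begin{corollary}
The $\Omega(\eps^{-2}\ln m)$-bounded unsplittable flow problem with private
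demands and values has a deterministic polynomial-time truthful
$(1+\eps)$-approximation mechanism.
\end{corollary}

We start with some notation and elementary facts.
\begin{itemize}
\item $\hOPT$ denotes the maximum of $V(x)$ over the feasible points of (P)
whose loads are all at most $b$.
\item Every supergradient $\mu$ of $g$ at a point $V>0$ satisfies
\begin{equation}\label{eq:g}
1/V\le\mu\le q/V .
\end{equation}
\item If $\sigma$ is a subgradient of $\phi$ at $L$, then the slopes of $\phi$
on $(L,L+2)$ are at most $q^2\sigma$. Hence
\begin{equation}\label{eq:phi}
\phi(L+a)\le\phi(L)+q^2\sigma a\qquad(0\le a\le2).
\end{equation}
\item If there is at least one request, then (P) has an optimal solution $x$,
and $V(x)>0$. By the optimality conditions of convex programming
\cite[Theorems 23.8 and 27.4]{Roc}, there are a supergradient $\mu$ of $g$ at
$V(x)$ and subgradients $\sigma_e$ of $\phi$ at $L_e(x)$ such that $x$ also
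maximizes the linear function
\begin{equation}\label{eq:lin}
\mu V(x')-\sum_e\sigma_eL_e(x')=\sum_{r}\sum_{p\in S_r}x'_{r,p}
\big(\mu\rho_r-\len(p)\big),\qquad \len(p)=\sum_{e\in p}\sigma_ew_e,
\end{equation}
over the feasible points $x'$ of (P). We call $\mu$ and $\sigma_e$ the
\emph{multipliers} of $x$. All of them are positive.
\end{itemize}

\begin{claim}\label{cl:opt}
Every optimal solution $x$ of {\rm(P)} has the following properties.
\begin{enumerate}
\item[\rm(a)] $L_e(x)\le k$ for every edge $e$.
\item[\rm(b)] If $z_r<\hat d_r$ then $\rho_r\le 6V(x)/b$.
\item[\rm(c)] $V(x)\ge(1-3\eta)\hOPT$.
\end{enumerate}
\end{claim}

\begin{proof}
Comparing $x$ with $x'=0$ in \eqref{eq:lin}, and using \eqref{eq:g}, we get
\begin{equation}\label{eq:budget}
\sum_e\sigma_eL_e(x)\le\mu V(x)\le q .
\end{equation}

(a) If $L_e(x)>k$ then $\sigma_e\ge4/b$. Thus $\sigma_eL_e(x)>4(1-\eta)>q$,
contrary to \eqref{eq:budget}.

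(b) By \eqref{eq:budget}, the edges of load at least $b/4$ contribute at most
$4q/b$ to $\sum_e\sigma_e$. Every other edge has
$\sigma_e\le\frac4bq^{b/4-k}\le\frac4bq^{-\eta b}\le\frac1{bm}$ by
\eqref{eq:qpow}. Hence $\sum_e\sigma_e\le6/b$, and every path has length at
most $6/b$. If $z_r<\hat d_r$, then more flow of $r$ can be added on any
$p\in S_r$, so \eqref{eq:lin} gives $\mu\rho_r\le\len(p)\le6/b$. Now use
$\mu\ge1/V(x)$.

(c) Let $x'$ be a solution attaining $\hOPT$, multiplied by $1-2\eta$. Its
loads are at most $k-\eta b$, so
\[
\sum_e\phi(L_e(x'))\le\frac{4m}b\sum_{j<k-\eta b}q^{j-k}
=\frac{4m}{\eta b}\,q^{-\eta b}\le\frac1{\eta b}\le\eta .
\]
The penalties are nonnegative, so
$g(V(x))\ge F(x)\ge F(x')\ge g(V(x'))-\eta$. By \eqref{eq:g}, the function $g$
increases at least as fast as $\ln$. Therefore
$V(x)\ge\exp(-\eta)V(x')\ge(1-3\eta)\hOPT$.
\end{proof}

\head{Correctness and truthfulness.}
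We first check that the rounding succeeds.

\begin{lemma}\label{lem:round}
The output of \textsf{Grid-UFP} is feasible, and its value is at least
$(1-\eta)V(x)$.
\end{lemma}

\begin{proof}
We have $\Ex Y=V$. Requests with $z_r=\hat d_r$ do not contribute to the
variance of $Y$. The others satisfy $\hat v_r\le\rho_r\le6V/b$ by
Claim~\ref{cl:opt}(b). Hence
\[
\mathrm{Var}\,Y\le\sum_{r:\,z_r<\hat d_r}\hat v_r^2\,\frac{z_r}{\hat d_r}
\le\frac{6V}{b}\sum_r\rho_rz_r=\frac{6V^2}{b},
\]
and the first term of $\Psi$ has expectation at most $6/\Lambda\le1/4$. By
independence and Claim~\ref{cl:opt}(a), the product belonging to edge $e$ has
expectation at most $\exp(\eta L_e(x))\le\exp(\eta k)$. Since
$\ln q\ge\eta-\eta^2/2$, the second term has expectation at most
$m\exp(-\eta^2b/2)=m\exp(-\Lambda/2)\le1/4$.

The conditional expectation of $\Psi$ never increases during the algorithm, so
the final outcome has $\Psi<1$. The first term then gives $Y>(1-\eta)V$. As
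$1+\eta a\ge q^a$ for $a\in[0,1]$, the second term gives
$w_e\sum_r\hat d_r\chi_{r,e}<b$ for every $e$. The lemma follows because
$d_r\le\hat d_r$ and $v_r\ge\hat v_r$.
\end{proof}

The next lemma is the heart of the argument. It is essential that the
threshold $\theta$ depends on neither the demand nor the value of $r$.

\begin{lemma}\label{lem:window}
Fix a request $r$ and the types of all other requests. There is a number
$\theta\ge0$ such that, for every type of $r$ and every optimal solution $x$
of {\rm(P)},
\[
\rho_r<\theta\ \Longrightarrow\ z_r=0,\qquad\qquad
\rho_r\ge Q\theta\ \Longrightarrow\ z_r=\hat d_r .
\]
\end{lemma}

\begin{proof}
If $r$ is the only request, then $V(x)\le\rho_r$, and Claim~\ref{cl:opt}(b)
forces $z_r=\hat d_r$. In this case take $\theta=0$.

Otherwise, let $x^0$ be an optimal solution of (P) for the instance without
$r$. Let $V^0=V(x^0)$, and let $\mu,\sigma_e$ be the multipliers of $x^0$. Let
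$p^*$ be a shortest path in $S_r$ under the resulting lengths, and put
\[
\lambda=\len(p^*)>0,\qquad\theta=\lambda/\mu .
\]
Consider any feasible point $x$ of the instance with $r$. By the concavity of
$g$ and the convexity of $\phi$, the difference $F(x)-F(x^0)$ is at most the
difference between the values of \eqref{eq:lin} at $x$ and at $x^0$. The
requests other than $r$ contribute at most zero to the latter difference,
because $x^0$ maximizes their part of \eqref{eq:lin}. Hence
\begin{equation}\label{eq:upper}
F(x)\le F(x^0)+z_r(\mu\rho_r-\lambda).
\end{equation}
Since $x^0$ is itself feasible, this proves the first implication.

Now let $\rho_r\ge Q\theta$, and suppose that an optimal $x$ has
$z_r<\hat d_r$. We first show that $\rho_r$ is small compared with $V^0$. By
Claim~\ref{cl:opt}(a), the flow of the other requests in $x$ respects the
capacities. By Claim~\ref{cl:opt}(c) for the instance without $r$, its value
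is therefore at most $2V^0$. So Claim~\ref{cl:opt}(b) gives
$\rho_r\le6(2V^0+\rho_r)/b$, whence
\[
2\rho_r\le\frac{24V^0}{b-6}\le\eta V^0 .
\]
Let $x^+$ be obtained from $x^0$ by sending \emph{two} units of $r$ along
$p^*$. This point violates the constraint $z_r\le\hat d_r$, but $F$ is defined
there. By \eqref{eq:g}, the slopes of $g$ on $[V^0,V^0+2\rho_r]$ are at least
$1/(qV^0)\ge\mu/q^2$. Together with \eqref{eq:phi}, this yields
\[
F(x^+)\ge F(x^0)+2q^{-2}\mu\rho_r-2q^2\lambda .
\]
On the other hand, $\mu\rho_r\ge Q\lambda$ and $z_r\le1$, so \eqref{eq:upper}
gives $F(x)\le F(x^0)+\mu\rho_r-\lambda$. Subtracting,
\begin{align*}
F(x^+)-F(x)&\ge\mu\rho_r(2q^{-2}-1)-\lambda(2q^2-1)\\
&\ge\lambda\big[(1+10\eta)(1-4\eta)-(1+4\eta+2\eta^2)\big]
=\lambda(2\eta-42\eta^2)>0 ,
\end{align*}
as $\eta\le1/50$. Because $z_r<\hat d_r$, the point $(1-t)x+tx^+$ is feasible
for small $t>0$. By concavity it is strictly better than $x$, a contradiction.
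\end{proof}

\begin{lemma}\label{lem:mono}
\textsf{Grid-UFP} is monotone and exact with respect to demands and values.
\end{lemma}

\begin{proof}
Exactness is ensured by the last line of the algorithm. Suppose that $r$ is
selected, and that its type then improves. Its rounded demand does not
increase and its rounded value does not decrease. If neither changes, the
algorithm makes the same decisions as before. Otherwise, the new density
satisfies $\rho'_r\ge Q\rho_r$. Since $r$ was selected, it had $z_r>0$, and
Lemma~\ref{lem:window} gives $\rho_r\ge\theta$. Thus $\rho'_r\ge Q\theta$. By
the same lemma, $r$ is fully served in the new fractional solution, so it is
selected.
\end{proof}

\head{Approximation.}
It remains to add up the losses.

\begin{lemma}\label{lem:approx}
The output of \textsf{Grid-UFP}$(\eps)$ has value at least $\OPT/(1+\eps)$.
\end{lemma}

\begin{proof}
An optimal fractional flow for the reported types sends at most
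$d_r\le\hat d_r$ units of each request and respects the capacities. Since
$\rho_r\ge Q^{-2}v_r/d_r$, it shows that $\hOPT\ge Q^{-2}\OPT$. By
Claim~\ref{cl:opt}(c) and Lemma~\ref{lem:round}, the output has value at least
\[
(1-\eta)(1-3\eta)Q^{-2}\,\OPT\ge(1-24\eta)\OPT .
\]
Finally, $1/(1-24\eta)\le1+50\eta\le1+\eps$, since $\eta\le\eps/50\le1/50$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
In view of Lemmas~\ref{lem:round}, \ref{lem:mono} and~\ref{lem:approx}, only
the running time remains. Let $\hat v=\max_r\hat v_r$. Every request can be
routed on its own, so $\hOPT\ge\hat v$. By Claim~\ref{cl:opt}, adding the
constraints $L_e(x)\le k$ and $\hat v/2\le V(x)\le n\hat v$ to (P) does not
change its set of optimal solutions. On these ranges, $\phi$ has $k$ linear
pieces and $g$ has $O(\eta^{-1}\log 2n)$, all with rational coefficients of
polynomial length. With the usual edge variables in place of path variables,
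(P) is thus a linear program of polynomial size. We solve it exactly and
decompose the flow of each request into polynomially many paths. The
conditional expectations of $\Psi$ are rational, and by independence they are
computed from products, means and variances.
\end{proof}

The payments of Theorem~\ref{th:truthful} are also computable in polynomial
time. A request that is alone pays zero. Otherwise its critical value is a
power of $Q$ between $\theta\hat d_r$ and its reported value. The number
$\theta=\lambda/\mu$ is at least $\frac4b\,q^{-k-2}V^0\min_ew_e$, so there are
only polynomially many powers to try.

\section{Single-minded Multi-unit Combinatorial Auction}

\subsection{The algorithm}

For known bidders, run \textsf{Grid-UFP} with the items in the role of edges,
with $d_r=1$, and with $S_r=\{U_r\}$. Call this algorithm \textsf{Grid-MUCA}.

\begin{theorem}\label{th:muca}
For every $\eps\in(0,1]$, \textsf{Grid-MUCA}$(\eps)$ is a
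$(1+\eps)$-approximation for the $\Omega(\eps^{-2}\ln m)$-bounded auction
problem. It is monotone and exact with respect to values, and runs in time
polynomial in the input size and in $1/\eps$.
\end{theorem}

\begin{proof}
Apart from the running time, the analysis of Section~\ref{sec:ufp} uses only
that each $S_r$ is a nonempty public family of nonempty subsets of $E$. Here
(P) has one flow variable per request, so the running time is again
polynomial.
\end{proof}

\subsection{Inapproximability result}\label{sec:hard}

We show that the supply in Theorem~\ref{th:muca} cannot be reduced by more
than a constant factor. We use the following theorem of Petrank \cite{Pet} on
three-dimensional matching. There is a constant $\gamma\in(0,1)$ for which it
is NP-hard, given a family $\mathcal T$ of triples on $3N$ elements with each
element in at most three triples, to distinguish the case that $\mathcal T$
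contains $N$ disjoint triples from the case that it contains at most
$(1-\gamma)N$ disjoint triples.

\begin{theorem}\label{th:hard}
There is a constant $c>0$ such that, for every fixed $\eps\in(0,\gamma/10]$,
it is NP-hard to approximate the $c\,\eps^{-2}\ln m$-bounded auction problem
within $1+\eps$. This holds even if all values are $1$ and all multiplicities
are equal.
\end{theorem}

Each triple will be represented by a group of $2B$ requests. The following
gadget makes it costly to select only a part of a group.

\begin{claim}\label{cl:gadget}
Let $t\ge h\ge1$ be integers, $B=th$, $\kappa=1/(4\sqrt h)$, and let $I$ be a
set of size $2B$. There is a family $\mathcal P$ of at most $2^{5t}$ subsets
of $I$, each of size $B$ and constructible in time $2^{O(t)}$, with the
following property. For every $J\subseteq I$, writing $|J|=2B\lambda$, some
$P\in\mathcal P$ satisfies
\[
|J\cap P|\ge B\big(\lambda+\kappa\min\{\lambda,1-\lambda\}\big).
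\]
\end{claim}

\begin{proof}
Partition the edges of the complete graph on $I$ into $2B-1$ perfect
matchings. Arrange the $B$ pairs of each matching in a $t\times h$ array, and
order each pair. For each matching and all $\alpha\in\{\pm1\}^t$ and
$\beta\in\{\pm1\}^h$, form the set that contains the first element of pair
$(i,j)$ if $\alpha_i\beta_j=1$, and the second element otherwise. This gives
at most $2B\cdot2^{t+h}\le2^{5t}$ sets.

Say that $J$ splits a pair if it contains exactly one of its elements. It
splits a fraction
$|J|(2B-|J|)/\binom{2B}2\ge2\lambda(1-\lambda)\ge\min\{\lambda,1-\lambda\}$ of
all pairs. Fix a matching in which it splits at least this fraction. Let
$Z_{ij}$ be $1$ or $-1$ if $J$ contains only the first or only the second
element of pair $(i,j)$, and $0$ otherwise. Then
\[
|J\cap P|=\lambda B+\tfrac12\sum_{i,j}\alpha_i\beta_jZ_{ij}.
\]
Let $n_i\le h$ be the number of nonzero entries in row $i$, and let
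$X_i=\sum_j\beta_jZ_{ij}$ for a uniformly random $\beta$. We have
$\Ex X_i^2=n_i$ and $\Ex X_i^4\le3n_i^2$, so H\"older's inequality gives
$\Ex|X_i|\ge\sqrt{n_i/3}\ge n_i/(2\sqrt h)$. Choose $\beta$ with
$\sum_i|X_i|\ge\sum_in_i/(2\sqrt h)$, and let $\alpha_i$ be the sign of $X_i$.
The claim follows from $\sum_in_i\ge B\min\{\lambda,1-\lambda\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
Apply Claim~\ref{cl:gadget} with $h=\lfloor(\gamma/10\eps)^2\rfloor$ and
$t=h+\lceil\log_2N\rceil$. Create a request $(T,i)$ of value $1$ for every
$T\in\mathcal T$ and $i\in I$. For every element $a$, and every choice of one
set $P_T\in\mathcal P$ for each triple $T\ni a$, create an item with $B$
copies. This item belongs to the bundle of $(T,i)$ exactly when $a\in T$ and
$i\in P_T$. There are $m\le3N\cdot2^{15t}\le2^{18t}$ items. So the reduction
is polynomial for fixed $\eps$, and
$B=th\ge\frac{h}{18}\ln m\ge c\,\eps^{-2}\ln m$ with $c=\gamma^2/3600$.

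If there are $N$ disjoint triples, select all their requests. Every item is
used exactly $B$ times, and the value is $2BN$.

Suppose instead that at most $(1-\gamma)N$ triples are disjoint. Take a
feasible solution, and let it select $2B\lambda_T$ requests of triple $T$. Put
$\nu_T=\min\{\lambda_T,1-\lambda_T\}$ and $A=\sum_T\lambda_T$. For each
element $a$, consider the item whose sets $P_T$ are those given by
Claim~\ref{cl:gadget} for the selected requests. Its supply constraint yields
\[
\sum_{T\ni a}(\lambda_T+\kappa\nu_T)\le1 .
\]
Summing over the $3N$ elements gives $A+\kappa\sum_T\nu_T\le N$. The same
constraints show that the triples with $\lambda_T>1/2$ are disjoint, so
$A\le(1-\gamma)N+\sum_T\nu_T$. Eliminating $\sum_T\nu_T$, we obtain
\[
A\le\Big(1-\frac{\kappa\gamma}{1+\kappa}\Big)N\le(1-2\eps)N ,
\]
since $5\eps/(2\gamma)\le\kappa\le1/4$. The value is thus at most
$(1-2\eps)2BN$, and a $(1+\eps)$-approximation distinguishes the two cases.
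\end{proof}

\section{Auctions with Unknown Bidders}\label{sec:unknown}

We now let the agents report their bundles as well. We assume that the values
are integers between $1$ and a public bound $H$.

\begin{theorem}\label{th:unknown}
There is a deterministic algorithm for the
$\Omega(\eps^{-3}\ln(m/\eps))$-bounded auction problem that takes an advice
string and has the following properties.
\begin{enumerate}
\item[\rm(a)] For every advice string, its output is feasible, and it is
monotone and exact with respect to bundles and values.
\item[\rm(b)] For all $n,m,H$ and $\eps\in(0,1]$, there is an advice string
with which it returns value at least $\OPT/(1+\eps)$ on all instances having
these parameters.
\end{enumerate}
The length of the advice and the running time are polynomial in $n$, $m$,
$\log H$ and $1/\eps$.
\end{theorem}

\subsection{The algorithm}

In this section, set
\[
\eta=\frac1{\lceil60/\eps\rceil},\qquad
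b=\eta^{-3}\big\lceil\log_2(4m/\eta^2)\big\rceil,\qquad\beta=(1-8\eta)b,
\]
and assume that $c_u\ge b$ for all $u$. Add dummy requests of value $0$ so
that $n\ge b$ and $M=\eta n$ is an integer. Replace each $c_u$ by
$\min\{c_u,n\}$, which changes no constraint. Let $w_u=b/c_u\le1$. For a set
$X$ of requests, write $v(X)$ for its value and
$L_u(X)=w_u|\{r\in X:u\in U_r\}|$ for its load on $u$. Thus $X$ is feasible
exactly when all its loads are at most $b$.

A \emph{seed} consists of a sequence $r_1,\dots,r_M$ of request names, called
the \emph{sample}, and a map $\tau:\mathcal R\to\{1,\dots,M\}$. The advice is
a list of seeds. A \emph{candidate} is a seed from the list together with an
integer power of two $Z\in[\eta^3/2,nH]$.

Each candidate defines a sequence of prices. Start with $y^1_u=Z/m$. For
$t=1,\dots,M$, let
\[
\pi^t(r)=\sum_{u\in U_r}w_uy^t_u,\qquad
D_t=\big\{r\notin\{r_1,\dots,r_{t-1}\}:v_r\ge\pi^t(r)\big\}.
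\]
Put $\xi^t_u=w_u$ if $r_t\in D_t$ and $u\in U_{r_t}$, and $\xi_u^t=0$
otherwise. Then update
\[
y^{t+1}_u=y^t_u\cdot\frac{1+\eta\,\xi^t_u}{1+\eta\beta/n}.
\]
The candidate yields two disjoint sets,
\[
A=\{r_t:r_t\in D_t\},\qquad
W=\big\{r\notin\{r_1,\dots,r_M\}:r\in D_{\tau(r)}\big\}.
\]
The requests in $A$ are those that moved the prices. The requests in $W$ are
those outside the sample that can afford their posted price. A candidate is
\emph{valid} if $A\cup W$ is feasible. We rank the valid candidates by $v(W)$,
breaking ties in a fixed order.

Simply returning the set $W$ of the best candidate need not be monotone, since
a request could promote a candidate whose prices it moves. We therefore let
each request ignore such candidates.

\begin{algorithm}[ht]
\caption{\textsf{Advised-MUCA}$(\eps)$}
\begin{algorithmic}[1]
\State Compute the sets $A_c$ and $W_c$ of every candidate $c$
\ForAll{$r\in\mathcal R$}
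\State Let $c(r)$ be the best valid candidate $c$ with $r\notin A_c$
\State Select $r$ if $c(r)$ exists and $r\in W_{c(r)}$
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

\head{Correctness and truthfulness.}
The following lemma holds for any list of seeds.

\begin{lemma}\label{lem:leaveout}
\textsf{Advised-MUCA} is monotone and exact. Its output is feasible, and has
value at least $v(W_c)$ for every valid candidate $c$.
\end{lemma}

\begin{proof}
If no candidate is valid, nothing is selected. Otherwise let $c^*$ be the best
valid candidate. Every $r\notin A_{c^*}$ has $c(r)=c^*$. So the output
contains $W_{c^*}$ and is contained in the feasible set $A_{c^*}\cup W_{c^*}$.
Each selected request is given its reported bundle.

For monotonicity, suppose that $r$ is selected, let $c=c(r)$, and improve the
type of $r$. Since $r\in W_c$, it is not in the sample of $c$. Thus the prices
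of $c$ do not change, and neither do the sets $A_c$ and $W_c$. Candidate $c$
remains valid, and $v(W_c)$ does not decrease. In particular, $r$ has a best
candidate $c'$ after the change.

Suppose that after the change $r\notin W_{c'}$, so that $c'\ne c$. By
definition, also $r\notin A_{c'}$. Candidate $c'$ depends on the type of $r$
through a single price comparison. It is made at the first appearance of $r$
in the sample, or at time $\tau(r)$ if there is none, and the item prices at
that time do not depend on the type of $r$. The improved type fails this
comparison, so the original type fails it too. Hence $c'$ had the same two
sets, the same validity and the same value before the change. It was then
ranked below $c$, and so it still is. This contradicts the choice of $c'$.
\end{proof}

\head{Approximation.}
Fix an instance, and let $Z$ be the power of two with
$\eta^3\OPT/2<Z\le\eta^3\OPT$. It is in the allowed range, as
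$1\le\OPT\le nH$. Consider the candidate formed by $Z$ and a random seed, in
which all $r_t$ and all $\tau(r)$ are uniform and independent. Let
\[
\Sigma_t=\sum_uy^t_u,\qquad\ell^t_u=L_u(D_t),\qquad a=(1-6\eta)\eta b,\qquad
b'=(1-\eta)b .
\]
The set $D_t$ is determined by $r_1,\dots,r_{t-1}$. Conditioned on these,
$\xi^t_u$ has expectation $\ell_u^t/n$.

\begin{claim}\label{cl:A}
For every seed, $L_u(A)\le a$ for all $u$.
\end{claim}

\begin{proof}
Let $A_t$ be the part of $A$ formed in the first $t$ steps, and argue by
induction on $t$. The loads of $A_t$ are at most $a+1\le b$, so
$v(A_t)\le\OPT$. A request $r$ that joins $A$ at step $s$ raises the sum of
the prices by at most $\eta\pi^s(r)\le\eta v_r$, and the other steps lower it.
Using also $1+\eta\xi\ge(1+\eta)^{\xi}$ for $\xi\in[0,1]$, we get
\[
\frac Zm(1+\eta)^{L_u(A_t)}\exp(-\eta^2\beta)\le y_u^{t+1}\le\Sigma_{t+1}
\le Z+\eta\OPT\le\frac{4Z}{\eta^2}.
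\]
Hence $L_u(A_t)\ln(1+\eta)\le\eta^2\beta+\eta^3b=(1-7\eta)\eta^2b$. Since
$\ln(1+\eta)\ge\eta/(1+\eta)$, it follows that $L_u(A_t)\le a$.
\end{proof}

Let $\mathcal B$ be the event that $L_u(W)>b'$ for some $u$. Outside
$\mathcal B$ the candidate is valid, because $a+b'\le b$.

\begin{claim}\label{cl:bad}
$\Ex[v(W)\mathbf 1_{\mathcal B}]\le\eta\OPT$.
\end{claim}

\begin{proof}
Fix $u$. The product $\prod_t(1-\eta\xi_u^t)/(1-\eta\ell_u^t/n)$ has
expectation $1$, since each factor has conditional expectation $1$. Its
numerator is at least $(1-\eta)^{L_u(A)}\ge(1-\eta)^a$. Therefore
\[
\Ex\exp\Big(\frac\eta n\sum_t\ell^t_u\Big)\le(1-\eta)^{-a}.
\]
Given the sample, the requests join $W$ independently, and the expectation of
$L_u(W)$ is at most $\frac1M\sum_t\ell_u^t$. As $\eta^2/M=\eta/n$, we obtain
\[
\Ex(1+\eta^2)^{L_u(W)}\le\Ex\exp\Big(\frac{\eta^2}M\sum_t\ell^t_u\Big)
\le(1-\eta)^{-a}\le\exp\big((1-5\eta)\eta^2b\big).
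\]
On $\mathcal B$, scaling $W$ by $b'/\max_uL_u(W)$ gives a feasible fractional
solution, so $v(W)\le\OPT\cdot\max_uL_u(W)/b'$. Moreover,
$b'\ln(1+\eta^2)\ge(1-2\eta)\eta^2b\ge1$, which implies
$L/b'\le(1+\eta^2)^{L-b'}$ for all $L\ge b'$. Consequently,
\[
\Ex[v(W)\mathbf 1_{\mathcal B}]\le\OPT\sum_u\Ex(1+\eta^2)^{L_u(W)-b'}
\le\OPT\cdot m\exp(-3\eta^3b)\le\eta\OPT .\qedhere
\]
\end{proof}

\begin{claim}\label{cl:value}
$\Ex\,v(W)\ge(1-12\eta)\OPT$.
\end{claim}

\begin{proof}
Let $\Delta_t=\sum_uy_u^t(\ell_u^t-\beta)$. By the update rule,
$\Ex[\Sigma_{t+1}-\Sigma_t]=\frac{\eta/n}{1+\eta\beta/n}\,\Ex\Delta_t$. Sum
over $t$, and use $\Sigma_1=Z$, $\Sigma_{M+1}>0$ and $\eta\beta\le n$. This
gives
\[
\frac1M\sum_t\Ex\Delta_t\ge-\frac{2Z}{\eta^2}\ge-2\eta\OPT .
\]
Let $x^*\in[0,1]^{\mathcal R}$ be an optimal fractional solution, and let
$\mathcal R_t=\mathcal R\setminus\{r_1,\dots,r_{t-1}\}$. The set $D_t$
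consists of the $r\in\mathcal R_t$ with $v_r-\pi^t(r)\ge0$, and
$\sum_rx^*_r\pi^t(r)\le b\Sigma_t$. Hence
\begin{align*}
v(D_t)&=\sum_{r\in D_t}\big(v_r-\pi^t(r)\big)+\sum_uy_u^t\ell_u^t\\
&\ge\frac\beta b\sum_{r\in\mathcal R_t}x_r^*\big(v_r-\pi^t(r)\big)
+\sum_uy_u^t\ell_u^t
\ \ge\ \frac\beta b\sum_{r\in\mathcal R_t}x_r^*v_r+\Delta_t .
\end{align*}
Each request lies in $\mathcal R_t$ with probability at least $1-\eta$, so
$\frac1M\sum_t\Ex\,v(D_t)\ge(1-11\eta)\OPT$. Finally, given $r\in D_t$, the
probability that $r$ is none of $r_t,\dots,r_M$ is at least $1-\eta$. Thus
$\Pr[r\in W]\ge\frac{1-\eta}M\sum_t\Pr[r\in D_t]$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unknown}]
Part (a) is contained in Lemma~\ref{lem:leaveout}. For part (b), let $G=v(W)$
outside $\mathcal B$, and $G=0$ on $\mathcal B$. Then $0\le G\le\OPT$, and
$\Ex G\ge(1-13\eta)\OPT$ by Claims~\ref{cl:bad} and~\ref{cl:value}. Apply
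Markov's inequality to $\OPT-G$. With probability at least $1/2$, a random
seed yields a valid candidate with
\[
v(W)\ge(1-26\eta)\OPT\ge\OPT/(1+\eps).
\]
There are at most $K=(2^mH)^nn^m$ instances with the given parameters. By the
union bound, with probability at least $1-2^{-n}$, a list of
$n+\lceil\log_2K\rceil$ independent seeds contains such a seed for every one
of them. Lemma~\ref{lem:leaveout} then gives the ratio. There are polynomially
many candidates, and each is evaluated with rational numbers of polynomial
length.
\end{proof}

Critical values are found here by binary search. Note also that a circuit of
polynomial size can check whether a seed succeeds on a given instance. Suppose
that some language decidable in time $2^{O(s)}$ on inputs of length $s$
requires circuits of size $2^{\Omega(s)}$ for all large $s$. Then the outputs
of the Impagliazzo--Wigderson generator \cite{IW}, which can be listed in
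polynomial time, include a successful seed for every instance. Under this
hypothesis, Theorem~\ref{th:unknown} holds without advice.

\end{document}
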